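\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
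\DeclareMathOperator{\Fr}{Fr}

\title[Spectral curves and root systems of Hurwitz numbers]{The spectral curves and the root systems of Hurwitz numbers with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hurwitz numbers of the sphere, in all genera and with any number of arbitrary ramification profiles, are the leading Taylor coefficients at $q=1$ of a weighted count of spectral curves over the field with $q$ elements, or equally of a count of cusp forms. The same count contains the non-orientable Hurwitz numbers and their Goulden--Jackson deformation. We deduce a formula for all these numbers as a sum of polylogarithms over the roots of a Kac--Moody algebra. For spherical and Euclidean orbifolds the formula is closed, and it gives the exact weighted number of fullerenes on the projective plane.
\end{abstract}

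\maketitle

\section{Introduction and the main results}

This paper expresses Hurwitz numbers through spectral curves when there is no restriction on the ramification. We use all the curves of a Hitchin system at once, and count them over a finite field. A point of ramification index $m$ is replaced by a closed point of degree $m$, and the Riemann--Hurwitz formula becomes a statement on the order of vanishing at $q=1$. The correspondence is summarized in Table~\ref{tab:leading}, and Table~\ref{tab:fullerenes} contains an explicit formula that follows from it.

\subsection{Hurwitz numbers and spectral curves}

Mulase, Shadrin and Spitz~\cite{MSS} derived a spectral curve for orbifold Hurwitz numbers with completed cycles and quantized it. They asked in what generality a partition function is governed by a spectral curve. The topological recursion for their numbers was proved in~\cite{DKPS}, and for a wide class of tau functions of hypergeometric type in~\cite{BDKS}. In these generating functions at most two fibers carry arbitrary profiles.

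With three arbitrary profiles the generating function is no longer of this type. This case includes the enumeration of maps with prescribed degrees of both vertices and faces. It is also the setting of the Hurwitz existence problem, and of the $b$-conjecture of Goulden and Jackson~\cite{GJ1}.

\subsection{Hurwitz numbers with arbitrary profiles}

Fix $k\geq 3$. A \emph{passport} of degree $d$ is a tuple $\mu=(\mu^1,\dots,\mu^k)$ of partitions of $d$. We write $\ell(\mu)$ for the total number of parts, $|\Aut\mu|=\prod_i|\Aut\mu^i|$, and
\begin{equation}
\eps=\eps(\mu):=2+(k-2)d-\ell(\mu).
\end{equation}
We call $\mu$ \emph{primitive} if the greatest common divisor of all its parts is $1$.

Consider a transitive tuple $(\iota_1,\dots,\iota_k)$ of fixed-point-free involutions of $2d$ letters, such that $\iota_i\iota_{i+1}$ has cyclic type $\mu^i\cup\mu^i$ for every $i\in\Z/k$. It prescribes a gluing of $2d$ copies of a hemisphere with $k$ sides into a closed connected surface of Euler characteristic $2-\eps$. For a surface $S$ we set
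\begin{equation}\label{eq:hS}
h^S_\mu:=\frac{2\,|\Aut\mu|}{(2d)!}\cdot\#\{\text{tuples that produce } S\}.
\end{equation}
If $S$ is orientable, this is the usual Hurwitz number. It counts connected coverings $S\to\PP^1$ with profiles $\mu^1,\dots,\mu^k$ and labeled preimages of the branch points, with the weight $1/|\Aut|$. The numbers of~\cite{MSS} are polynomial expressions in these, since a completed cycle is a linear combination of conjugacy classes.

Using Jack polynomials, Goulden and Jackson defined an interpolation $h_\mu(\alpha)$ that counts orientable surfaces at $\alpha=1$ and all surfaces at $\alpha=2$. We recall it in Section~\ref{sec:background}.

\subsection{Counting spectral curves}

Let $b_1,\dots,b_k$ be distinct points of $\PP^1(\F_q)$. In the fiber over $b_i$ of the logarithmic cotangent bundle choose, in general position, one closed point of degree $m$ for each part $m$ of $\mu^i$. We count the spectral curves of degree $d$ through these points, each together with a torsion-free sheaf of rank one. A second variable $t$ records how unbalanced the direct image of the sheaf on $\PP^1$ is. Up to an elementary factor, the result is a polynomial $N_\mu(q,t)\in\Z[q,t]$ (Theorem~\ref{thm:higgs}).

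Over a finite field the place of a Schr\"odinger equation is taken by a local system, or, by the Langlands correspondence~\cite{Laf}, by a cusp form. The same polynomial counts the cusp forms of type $\mu$. In particular, those of a given degree form a space of dimension $N_\mu(q,1)$ (Theorem~\ref{thm:cusp}).

Our first result is Theorem~\ref{thm:main}. For a primitive passport with $\eps\geq0$ it says that $N_\mu(q,t)$ vanishes to order at least $\eps$ at $q=t=1$, and that its term of order $\eps$ is the one in Table~\ref{tab:leading}. Here $T$ is the torus and $K$ is the Klein bottle. For other passports the same holds after adding explicit multiple cover terms.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
$q=t^{-1}$, \ $\eps=2g$ & $h_\mu^{S}\,(1-t)^{2g}$, \ $S$ orientable of genus $g$\\ \hline
$q=t^{-2}$ & $\sum_S h^S_\mu\,(1-t)^{\eps}$\\ \hline
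$q=t^{-\alpha}$ & $h_\mu(\alpha)\,(1-t)^{\eps}$\\ \hline
$t=1$, \ $\eps=0$ & $h_\mu^{S^2}$\\ \hline
$t=1$, \ $\eps=1$ & $h_\mu^{\RP}\,(q-1)$\\ \hline
$t=1$, \ $\eps=2$ & $(h_\mu^{K}-h_\mu^{T})\,(q-1)^2$\\ \hline
\end{tabular}
\bigskip
\caption{The term of order $\eps$ of $N_\mu(q,t)$.}\label{tab:leading}
\end{table}

Thus the number of cusp forms is divisible by $(q-1)^\eps$. For $\eps=0$ it is congruent modulo $q-1$ to the number of complex rational functions with passport $\mu$.

\subsection{Root systems}

Suppose that the parts of $\mu^i$ are at most $a_i$. Consider the star-shaped Dynkin diagram with $k$ legs that have $a_1-1,\dots,a_k-1$ vertices. Our second result, Theorem~\ref{thm:roots}, is the formula
\begin{equation}\label{eq:intro-roots}
h_\mu(\alpha)=z_\mu\,[p_\mu]\sum_\gamma m_\eps(\gamma;\alpha)\,\Li_{3-\eps}(x^\gamma),
\end{equation}
valid in every genus. The sum is over the positive roots of the diagram that involve the central vertex. The variables $x$ form $k$ alphabets of sizes $a_1,\dots,a_k$, the coefficient is taken in the basis of power sums, and $z_\mu$ is the usual normalizing factor. The multiplicities $m_\eps(\gamma;\alpha)$ depend on the passport only through $\eps$, and they are the same for all real roots.

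If the orbifold $\PP^1_{a_1,\dots,a_k}$ is spherical or Euclidean, the real roots determine everything, and we obtain closed formulas (Theorem~\ref{thm:closed}). As an example we take \emph{fullerenes}, that is, cubic maps all of whose faces are pentagons or hexagons. Let $\pi_j(u)$, $j\in\Z$, be the sum of the $j$th powers of the roots of $x^6-ux-1$, and define $X_m(j)$ by Table~\ref{tab:fullerenes}. The fullerenes with $v$ vertices, counted with the weight $1/|\Aut|$, number
\begin{equation}\label{eq:fullerenes}
\frac12\,[u^{12}]\sum_{mj=3v}\frac{X_m(j)}{j^3}\ \ \text{on } S^2,
\qquad
\frac14\,[u^{6}]\sum_{mj=3v}\frac{X_m(j)}{j^2}\ \ \text{on } \RP .
\end{equation}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|}
\hline
$m\equiv 0 \pmod 6$ & $\pi_j\pi_{-j}$\\ \hline
$m\equiv \pm1 \pmod 6$, \ $6\mid j$ & $6\pi_{\pm j}$\\ \hline
$m\equiv \pm2 \pmod 6$, \ $3\mid j$ & $\frac32(-1)^j(\pi_{\pm j}^2-\pi_{\pm2j})$\\ \hline
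$m\equiv 3 \pmod 6$, \ $2\mid j$ & $\frac13(\pi_j^3-3\pi_j\pi_{2j}+2\pi_{3j})$\\ \hline
otherwise & $0$\\ \hline
\end{tabular}
\bigskip
\caption{The polynomials $X_m(j)$.}\label{tab:fullerenes}
\end{table}

\subsection{Earlier work}

We rely on the generating series of Hausel, Letellier and Rodriguez-Villegas~\cite{HLV} and on Mellit's theorems about it~\cite{Mel1,Mel2}. The counts in Section~\ref{sec:count} follow the method of~\cite{HLV}. Close variants of them are due to Letellier~\cite{Let2}, and Yu~\cite{Yu} compares local systems with Higgs bundles on an arbitrary curve. The degeneration of Macdonald polynomials to Jack polynomials is classical, and it is used in~\cite{BDD} to formulate Macdonald versions of the conjectures of Goulden and Jackson. Our contribution is the identification of Hurwitz numbers inside these counts, and the formulas that result from it.

Sums of trilogarithms over roots occur in the genus zero Gromov--Witten theory of ADE resolutions~\cite{BG}. Convex tilings of the sphere were related to a lattice by Thurston~\cite{Thu} and counted by modular forms in~\cite{ES}. Oriented spherical fullerenes were enumerated exactly in this way by Engel, Goedgebeur and Smillie~\cite{EGS}, so the first expression in~\eqref{eq:fullerenes} is a short form of a known count. Projective fullerenes, which are the quotients of the centrally symmetric ones, were studied in~\cite{DFRR}. We know of no earlier formula for their number.

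The $b$-conjecture predicts that $h_\mu(1+b)$ has non-negative coefficients; see~\cite{CD,Moz} for its status. We do not prove it. Our results give only a counterpart of it over finite fields, see Remark~\ref{rem:b}.

\subsection{Organization of the paper}

Section~\ref{sec:background} states the results that we quote. In Section~\ref{sec:count} we count spectral curves and cusp forms, and in Section~\ref{sec:limit} we extract Hurwitz numbers from this count. The root system formula is proved in Section~\ref{sec:roots} and applied to fullerenes in Section~\ref{sec:fullerenes}.

\section{Macdonald polynomials and Green functions}\label{sec:background}

In this section we fix the notation and recall the facts that we need. For symmetric functions we follow~\cite{Mac}.

We use $k$ alphabets $x^{(i)}=(x_{i,1},x_{i,2},\dots)$ with power sums $p_n^{(i)}$. For a passport $\mu$ we put $p_\mu=\prod_i p^{(i)}_{\mu^i}$, and we let $z_\mu$ be the product of $|\Aut\mu|$ and of all the parts of $\mu$. The Hall pairing is $\la f,p_\mu\ra=z_\mu[p_\mu]f$. We write $j\mid\mu$ if $j$ divides every part, and then $\mu/j$ is the passport obtained by dividing the parts by $j$. We also write $[n]_t=(1-t^n)/(1-t)$ and $\Li_r(x)=\sum_{j\geq1}x^j/j^r$.

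\begin{definition}
Let $J_\lambda^{(\alpha)}$ be the integral form of the Jack polynomial, and let $a$ and $l$ denote the arm and the leg of a box. The numbers $h_\mu(\alpha)$ are defined by
\begin{gather}
\tau_\alpha:=\sum_\lambda\frac{\prod_{i=1}^kJ^{(\alpha)}_\lambda(x^{(i)})}{\prod_{\square\in\lambda}(\alpha a+l+1)(\alpha a+\alpha+l)},\\
\alpha\log\tau_\alpha=\sum_\mu h_\mu(\alpha)\frac{p_\mu}{|\Aut\mu|}.
\end{gather}
\end{definition}

\begin{proposition}\label{prop:GJ}
The value $h_\mu(1)$ is the sum of $h^S_\mu$ over orientable $S$. The value $h_\mu(2)$ is the sum of $h_\mu^S$ over all $S$.
\end{proposition}

The first statement is the Frobenius formula. The second is proved in~\cite{GJ2} for $k=3$ and in~\cite{BD} for any $k$.

\begin{definition}
Let $J_\lambda(q,t)$ be the integral form of the Macdonald polynomial. The modified Macdonald polynomial is
\begin{equation}\label{eq:modified}
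\tilde H_\lambda(q,t):=t^{n(\lambda)}J_\lambda(q,t^{-1})\big|_{p_n\mapsto p_n/(1-t^{-n})},
\end{equation}
and the series of~\cite{HLV} is
\begin{equation}
\Omega:=\sum_\lambda\frac{\prod_{i=1}^k\tilde H_\lambda(x^{(i)};q,t)}{\prod_{\square\in\lambda}(q^a-t^{l+1})(q^{a+1}-t^l)} .
\end{equation}
\end{definition}

The series $\Omega$ is symmetric in $q$ and $t$, because $\tilde H_\lambda(q,t)=\tilde H_{\lambda'}(t,q)$. Let $\Psi_j$ raise $q$, $t$ and all $x_{i,n}$ to the $j$th power, and let $\mathrm M$ be the M\"obius function. The plethystic logarithm is determined by either of the formulas
\begin{equation}\label{eq:Log}
\Log\Omega=\sum_{j\geq1}\frac{\mathrm M(j)}{j}\Psi_j\log\Omega,\qquad
\log\Omega=\sum_{j\geq1}\frac1j\Psi_j\Log\Omega .
\end{equation}
Note that $\la\Psi_jf,p_\mu\ra$ vanishes unless $j\mid\mu$, and in that case
\begin{equation}\label{eq:adams}
\la\Psi_jf,p_\mu\ra=j^{\ell(\mu)}\la f,p_{\mu/j}\ra(q^j,t^j).
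\end{equation}

A \emph{type} of rank $d\geq1$ is an array $\gamma=(\gamma_{i,n})$ of non-negative integers with $\sum_n\gamma_{i,n}=d$ for each $i$. We put $x^\gamma=\prod x_{i,n}^{\gamma_{i,n}}$.

\begin{definition} We define
\begin{align}
c_\mu(q,t)&:=\la\log\Omega,p_\mu\ra,\\
N_\mu(q,t)&:=(-1)^{\eps(\mu)}(q-1)(1-t)\la\Log\Omega,p_\mu\ra,\\
A_\gamma(q,t)&:=(q-1)(1-t)\,[x^\gamma]\Log\Omega .
\end{align}
\end{definition}

For a nilpotent operator $\theta$ on a vector space over a finite field, let $\Phi_\theta$ be the symmetric function in which the coefficient of $x_1^{n_1}x_2^{n_2}\cdots$ is the number of $\theta$-stable flags with quotients of dimensions $n_1,n_2,\dots$. The \emph{Green function} is $Q_\nu(\theta)=\la\Phi_\theta,p_\nu\ra$. It is zero unless $|\nu|$ is the dimension of the space.

A vector bundle $E=\bigoplus\cO(-n_j)$ on $\PP^1$ is called \emph{non-positive}, written $E\leq0$, if all $n_j\geq0$. It is called \emph{normalized} if $\min n_j=0$. A \emph{parabolic bundle} of type $\gamma$ is a bundle with a flag in each fiber $E_{b_i}$, whose quotients have dimensions $\gamma_{i,1},\gamma_{i,2},\dots$.

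\begin{proposition}[Mellit]\label{prop:mellit}
We have $A_\gamma\in\Z[q,t]$, and hence $N_\mu\in\Z[q,t]$. If $q$ is a prime power and $b_1,\dots,b_k\in\PP^1(\F_q)$ are distinct, then
\begin{equation}\label{eq:mellit}
\Omega=\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\prod_{i=1}^k\Phi_{\theta(b_i)}(x^{(i)}),
\end{equation}
where the sum is over the non-positive bundles on $\PP^1_{\F_q}$ with a nilpotent endomorphism. Moreover, the coefficient of $t^n$ in $A_\gamma(q,t)/(1-t)$ is the number of absolutely indecomposable non-positive parabolic bundles of type $\gamma$ and degree $-n$.
\end{proposition}

The integrality is the main result of~\cite{Mel1}. The other two statements are the genus zero case of~\cite[Sections 5--7]{Mel2}.

Finally we recall two character formulas. From now on $\F_q$ has characteristic larger than $d$. Let $\G$ be the additive group $\G_a$ or the multiplicative group $\G_m$. Let $\hat\G$ be the union of the character groups of $\G(\F_{q^m})$, $m\geq1$, embedded into each other by composition with the trace or the norm. The Frobenius map $\Fr$ acts on $\hat\G$, and the characters of $\G(\F_{q^m})$ are the fixed points of $\Fr^m$. If $j\mid m$, the restriction of such a character $\xi$ to $\G(\F_{q^j})$ is
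\begin{equation}\label{eq:restriction}
\xi\cdot\Fr^j\xi\cdots\Fr^{m-j}\xi .
\end{equation}
A non-trivial character $\psi$ of $\F_q$ identifies $\hat\G_a$ with $\overline\F_q$.

Let $R\subset\hat\G$ be an $\Fr$-stable set of $d$ elements, and let $\cS$ be the set of its orbits. A closed point $v$ of $\G$ is an $\Fr$-orbit in $\G(\overline\F_q)$. For $s\in\cS$ we put $s[v]=\sum_{\zeta\in v}\xi(\zeta)$ if $\deg v$ divides $|s|$, where $\xi$ is any element of $s$, and $s[v]=0$ otherwise.

Let $g$ be a $d\times d$ matrix over $\F_q$, invertible if $\G=\G_m$. Its $v$-primary subspace is a vector space over the residue field of $v$, and carries the nilpotent part $\theta_v$ of $g$. We define
\begin{equation}\label{eq:green}
\chi_R(g):=(-1)^{d-|\cS|}\sum_{\varphi}\ \prod_{s\in\cS}s[\varphi(s)]\ \prod_vQ_{\nu(\varphi,v)}(\theta_v).
\end{equation}
Here $\varphi$ runs over the maps from $\cS$ to the closed points of $\G$ such that $\deg\varphi(s)$ divides $|s|$. The partition $\nu(\varphi,v)$ has one part $|s|/\deg v$ for each $s\in\varphi^{-1}(v)$.

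\begin{proposition}\label{prop:green}
If $\G=\G_m$, then $\chi_R$ is the character of an irreducible representation $\rho_R$ of $GL_d(\F_q)$. If $\G=\G_a$, then
\begin{equation}\label{eq:springer}
\sum_Y\psi(\tr gY)=q^{\binom d2}\chi_R(g),
\end{equation}
where $Y$ runs over the matrices over $\F_q$ whose set of eigenvalues is $R$.
\end{proposition}

The first statement is due to Green~\cite{Gre}. The second is Springer's formula~\cite{Spr,Kaz}; see~\cite{Let1} for the form valid in this range of characteristics.

\section{Spectral curves over a finite field}\label{sec:count}

In this section we show that $N_\mu$ counts spectral curves and cusp forms. Both counts reduce to one character sum.

\begin{definition}
\emph{Local data} of passport $\mu$ are $\Fr$-stable sets $R_1,\dots,R_k\subset\hat\G$ of $d$ elements each, such that the lengths of the orbits in $R_i$ are the parts of $\mu^i$. They are \emph{generic} if the following holds. For subsets $R_i'\subset R_i$ of a common size $d'\geq1$, the product of all the elements of $R'_1,\dots,R'_k$ is the trivial character if and only if $d'=d$.
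\end{definition}

Generic local data exist for all large $q$. Indeed, they correspond to the rational points of a non-empty open subset of an affine space or of a torus. We fix such data.

\subsection{A character sum}

\begin{proposition}\label{prop:sum}
Let $g$ run over $\End E$ if $\G=\G_a$, and over $\Aut E$ if $\G=\G_m$. Then
\begin{equation}\label{eq:sum}
\sum_{\substack{E\leq0\\ \operatorname{rk}E=d}}\frac{t^{-\deg E}}{|\Aut E|}\sum_g\prod_{i=1}^k\chi_{R_i}(g(b_i))
=|\G(\F_q)|\,\frac{N_\mu(q,t)}{(q-1)(1-t)} .
\end{equation}
\end{proposition}

\begin{proof}
The characteristic polynomial of $g$ is constant along $\PP^1$, so $(E,g)$ splits canonically into primary parts. For a closed point $v$ of degree $j$, the $v$-primary part is the direct image of a pair $(E_v,\zeta+\theta_v)$ on $\PP^1$ over $\F_{q^j}$, where $\zeta\in v$ is fixed and $\theta_v$ is nilpotent. This identifies the groupoid of pairs $(E,g)$ with that of finite collections $(E_v,\theta_v)$. We have $\deg E=\sum_v\deg v\cdot\deg E_v$, and $E\leq0$ if and only if all $E_v\leq0$.

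Let $\cS_i$ be the set of orbits in $R_i$, and let $\cS=\bigsqcup\cS_i$. Introduce commuting variables $\eta_s$, $s\in\cS$, with $\eta_s^2=0$, and put $\eta_B=\prod_{s\in B}\eta_s$ for $B\subset\cS$. Let $\mu_B$ be the $k$-tuple of partitions formed by the lengths of the orbits in $B$. For $v$ of degree $j$ and any series $f$, let $f|_v$ be the result of the substitution
\begin{equation}
q\mapsto q^j,\qquad t\mapsto t^j,\qquad p_n^{(i)}\mapsto n\sum_{s\in\cS_i,\ |s|=nj}s[v]\,\eta_s .
\end{equation}
The coefficient of $\eta_B$ in $f|_v$ vanishes unless $j\mid\mu_B$, and then it equals
\begin{equation}\label{eq:coefficient}
\la f,p_{\mu_B/j}\ra(q^j,t^j)\prod_{s\in B}s[v].
\end{equation}

We insert~\eqref{eq:green} into the left-hand side of~\eqref{eq:sum}, and apply~\eqref{eq:mellit} over the residue field of each $v$. The signs multiply to $(-1)^{kd-\ell(\mu)}=(-1)^\eps$. By~\eqref{eq:coefficient} the result is
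\begin{equation}\label{eq:product}
(-1)^\eps[\eta_\cS]\prod_v\Omega|_v=(-1)^\eps[\eta_\cS]\exp\Big(\sum_v(\log\Omega)|_v\Big).
\end{equation}
The coefficient of $\eta_B$ in the exponent vanishes unless $\mu_B$ is a passport, of some degree $d_B\geq1$. In that case it equals
\begin{equation}
\sum_{j\mid\mu_B}c_{\mu_B/j}(q^j,t^j)\,W_j(B),\qquad W_j(B):=\sum_{\deg v=j}\ \prod_{s\in B}s[v].
\end{equation}

We expand the product in $W_j(B)$. Each of the $j^{|B|}$ terms corresponds to a choice of one $\Fr^j$-orbit in every $s\in B$. By~\eqref{eq:restriction}, it contributes the sum of $\xi(\zeta)/j$ over all $\zeta$ of degree exactly $j$, where $\xi$ is the product of the chosen elements. By M\"obius inversion this contribution is
\begin{equation}
\frac1j\sum_{r\mid j}\mathrm M(j/r)\sum_{\zeta\in\G(\F_{q^r})}\xi(\zeta).
\end{equation}
Again by~\eqref{eq:restriction}, the restriction of $\xi$ to $\G(\F_{q^r})$ is a product of $d_B/r$ distinct elements of each $R_i$. By genericity it is trivial exactly when $B=\cS$ and $r=1$. Hence $W_j(B)=0$ for $B\neq\cS$, and
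\begin{equation}
W_j(\cS)=\mathrm M(j)\,j^{\ell(\mu)-1}\,|\G(\F_q)| .
\end{equation}
By~\eqref{eq:Log} and~\eqref{eq:adams}, the exponent in~\eqref{eq:product} is therefore $|\G(\F_q)|\la\Log\Omega,p_\mu\ra\eta_\cS$. This gives~\eqref{eq:sum}.
\end{proof}

\subsection{Spectral curves}

Let $\G=\G_a$, so that $R_i\subset\overline\F_q$. Let $\omega$ be the canonical bundle of $\PP^1$ and $D=b_1+\dots+b_k$. We consider \emph{Higgs bundles} $(E,\phi)$ of rank $d$, where $\phi\colon E\to E\otimes\omega(D)$ and the residue of $\phi$ at $b_i$ has the set of eigenvalues $R_i$.

The spectral curve $\det(y-\phi)=0$ meets the fiber over $b_i$ in $R_i$, and its arithmetic genus is
\begin{equation}
\mathsf g=k\binom d2-d^2+1 .
\end{equation}
It is geometrically integral. Indeed, the residue theorem applied to the second coefficient of a proper factor would contradict genericity. So the Higgs bundles with a given spectral curve are the direct images of the torsion-free sheaves of rank one on it~\cite{BNR}. It also follows that $(E,\phi)$ has no proper invariant subbundle over $\overline\F_q$, and so its only automorphisms are the $q-1$ scalars.

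\begin{theorem}\label{thm:higgs}
The sum of $t^{-\deg E}$ over the isomorphism classes of these Higgs bundles with normalized $E$ is $q^{\mathsf g}[d]_tN_\mu(q,t)$. The number of classes of any fixed degree is $q^{\mathsf g}N_\mu(q,1)$.
\end{theorem}

\begin{proof}
Fix $E$, and put $h^n=\dim H^n(\PP^1,E^*\otimes E)$, so that $h^0-h^1=d^2$. By Serre duality, matrices $Y_i\in\End E_{b_i}$ are the residues of some $\phi$ if and only if $\sum_i\tr g(b_i)Y_i=0$ for all $g\in\End E$. In that case there are $q^{h^1}$ choices of $\phi$. We detect the condition by averaging $\psi$ over $\End E$. By~\eqref{eq:springer}, the number of admissible $\phi$ is
\begin{equation}
q^{k\binom d2-d^2}\sum_{g\in\End E}\prod_i\chi_{R_i}(g(b_i)).
\end{equation}
Multiplying it by $(q-1)/|\Aut E|$ gives the number of isomorphism classes. By Proposition~\ref{prop:sum}, the sum of $t^{-\deg E}$ over the classes with $E\leq0$ is $q^{\mathsf g}N_\mu/(1-t)$.

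Every non-positive bundle is uniquely the twist of a normalized one by $\cO(-n)$, $n\geq0$. So passing to normalized bundles multiplies the sum by $1-t^d$, which proves the first statement. Twisting also identifies the Higgs bundles of a fixed degree with the normalized ones whose degree lies in a fixed class modulo $d$. The coefficients of $[d]_tN_\mu$ in each such class add up to $N_\mu(q,1)$.
\end{proof}

\subsection{Quantization}

Now let $\G=\G_m$. Consider the isomorphism classes of bundles of rank $d$ with a basis in each fiber $E_{b_i}$. An \emph{automorphic form of type $\mu$} is a function on this set with values in $\rho_{R_1}\otimes\dots\otimes\rho_{R_k}$ that is equivariant under the changes of bases. The forms supported on a given $E$ make up the space
\begin{equation}
\cA_E=(\rho_{R_1}\otimes\dots\otimes\rho_{R_k})^{\Aut E}.
\end{equation}

\begin{theorem}\label{thm:cusp}
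All these forms are cuspidal. The sum of $t^{-\deg E}\dim\cA_E$ over normalized $E$ is $[d]_tN_\mu(q,t)$. The forms supported in any fixed degree make up a space of dimension $N_\mu(q,1)$.
\end{theorem}

\begin{proof}
A constant term is an equivariant function of a pair of framed bundles $(E',E'')$ of ranks $d'$ and $d-d'$, where $0<d'<d$. Its values lie in the tensor product of the Harish-Chandra restrictions of the $\rho_{R_i}$. The constituents of these restrictions are $\rho_{R_i'}\boxtimes\rho_{R_i\setminus R_i'}$, with $R_i'\subset R_i$ stable and of size $d'$. The scalar automorphisms of $E'$ act on a product of such constituents through the product of all the elements of the $R_i'$. This character is non-trivial, so the constant term vanishes.

The left-hand side of~\eqref{eq:sum} is $\sum_{E\leq0}t^{-\deg E}\dim\cA_E$, and the right-hand side is $N_\mu/(1-t)$. Twisting $E$ does not change $\dim\cA_E$, so we conclude as in Theorem~\ref{thm:higgs}.
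\end{proof}

\section{Hurwitz numbers from the limit $q,t\to1$}\label{sec:limit}

In this section we compute the behavior of $N_\mu$ at $q=t=1$.

\begin{definition}
The \emph{count with multiple covers} is
\begin{equation}
\tilde N_\mu(q,t):=\sum_{j\mid\mu}(-1)^{\eps(\mu)-\eps(\mu/j)}\,j^{\ell(\mu)-1}\,\frac{N_{\mu/j}(q^j,t^j)}{[j]_q\,[j]_t}.
\end{equation}
\end{definition}

This rational function is symmetric in $q,t$ and regular at $q=t=1$. It equals $N_\mu$ if $\mu$ is primitive. By~\eqref{eq:Log} and~\eqref{eq:adams},
\begin{equation}\label{eq:Ntilde}
\tilde N_\mu=(-1)^\eps(q-1)(1-t)\,c_\mu .
\end{equation}

\subsection{The leading term}

Fix $\alpha>0$, put $q=\ee^{\alpha\hbar}$ and $t=\ee^{-\hbar}$, and let $\hbar\to0$. By~\cite[VI.10] we have
\begin{equation}
(1-t^{-1})^{-|\lambda|}J_\lambda(q,t^{-1})\longrightarrow J_\lambda^{(\alpha)} .
\end{equation}
Since $1-t^{-n}\sim-n\hbar$, it follows from~\eqref{eq:modified} that
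\begin{equation}
\tilde H_\lambda(q,t)\big|_{p_n\mapsto n(-\hbar)^{1-n}p_n}\longrightarrow J^{(\alpha)}_\lambda .
\end{equation}
For the denominators we have
\begin{equation}
(q^a-t^{l+1})(q^{a+1}-t^l)\sim\hbar^2(\alpha a+l+1)(\alpha a+\alpha+l).
\end{equation}

Let $\sigma$ be the ring homomorphism that makes the above substitution in every alphabet and multiplies the part of degree $d$ by $\hbar^{2d}$. Then $\sigma(\Omega)\to\tau_\alpha$ in each degree, and therefore $\sigma(\log\Omega)\to\log\tau_\alpha$. On monomials we have
\begin{equation}
\sigma\Big(\frac{p_\mu}{z_\mu}\Big)=(-\hbar)^{2-\eps(\mu)}\frac{p_\mu}{|\Aut\mu|}.
\end{equation}
The function $c_\mu$ is meromorphic in $\hbar$. Comparing the coefficients of $p_\mu$, we obtain
\begin{equation}\label{eq:limit}
\alpha\hbar^2\,c_\mu(\ee^{\alpha\hbar},\ee^{-\hbar})=h_\mu(\alpha)(-\hbar)^{\eps}+O(\hbar^{\eps+1}).
\end{equation}

\begin{theorem}\label{thm:main}
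Let $\mu$ be any passport with $\eps\geq0$. The Taylor series of $\tilde N_\mu(\ee^{w_1},\ee^{w_2})$ has no terms of degree less than $\eps$. Its part of degree $\eps$ is a symmetric form $L_\mu(w_1,w_2)$, and
\begin{equation}
L_\mu(\alpha,-1)=h_\mu(\alpha).
\end{equation}
The restrictions of $\tilde N_\mu$ have the terms of order $\eps$ listed in Table~\ref{tab:leading}.
\end{theorem}

\begin{proof}
By~\eqref{eq:Ntilde} and~\eqref{eq:limit}, for every $\alpha>0$ we have
\begin{equation}
\tilde N_\mu(\ee^{\alpha\hbar},\ee^{-\hbar})=h_\mu(\alpha)\hbar^\eps+O(\hbar^{\eps+1}).
\end{equation}
A form that vanishes at $(\alpha,-1)$ for all $\alpha>0$ is zero. This proves the statements on the Taylor series. Together with Proposition~\ref{prop:GJ}, it also gives the first three rows of the table.

On the line $t=1$ the term of order $\eps$ is $L_\mu(1,0)(q-1)^\eps$. A symmetric form of degree at most two is determined by its values at $(1,-1)$ and $(2,-1)$. So for $\eps=0,1,2$, Proposition~\ref{prop:GJ} shows that $L_\mu$ equals
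\begin{equation}
h^{S^2}_\mu,\qquad h_\mu^{\RP}(w_1+w_2),\qquad (h_\mu^K-h_\mu^T)(w_1+w_2)^2-h_\mu^Tw_1w_2,
\end{equation}
respectively. This gives the last three rows.
\end{proof}

\subsection{Consequences}

The polynomial $N_\mu(q,1)$ has integer coefficients, so Theorems~\ref{thm:cusp} and~\ref{thm:main} have the following consequence.

\begin{corollary}
Let $\mu$ be primitive, with $\eps\geq0$. Then the dimension of the space of cusp forms of type $\mu$ and fixed degree is divisible by $(q-1)^\eps$. For $\eps=0,1,2$ the quotient is congruent modulo $q-1$ to $h^{S^2}_\mu$, $h_\mu^{\RP}$ and $h^K_\mu-h_\mu^T$, respectively. For $\eps=0$, a complex rational function with passport $\mu$ exists if and only if the polynomial $N_\mu(q,1)$ is not divisible by $q-1$.
\end{corollary}

For example, let $k=d=3$. Then $N_\mu=q+t+\sum_i(f_i-1)$, where $f_i$ is the number of parts of $\mu^i$ equal to $1$. For the passport $((3),(2,1),(2,1))$ we get $q+t-1$, and the value $1$ at $q=t=1$ counts the cubic Chebyshev polynomial. For $((3),(3),(2,1))$ we get $q+t-2$, so $h^{\RP}_\mu=1$. For $((3),(3),(3))$ we get
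\begin{equation}
\tilde N_\mu=q+t-3+\frac9{[3]_q[3]_t},\qquad h_\mu(1+b)=\frac{1+b+2b^2}3 .
\end{equation}

\begin{remark}\label{rem:b}
By Theorem~\ref{thm:cusp}, the coefficients of $[d]_tN_\mu(q,t)$ as a polynomial in $t$ are non-negative whenever generic data exist over $\F_q$. The $b$-conjecture is a positivity statement for the same functions near $q=t=1$. Positivity at prime powers does not imply it. Even its case $\eps=2$, which is the inequality $h^K_\mu\geq h_\mu^T$, does not follow from our results.
\end{remark}

\section{Root systems}\label{sec:roots}

In this section we fix positive integers $a_1,\dots,a_k$ and restrict the $i$th alphabet to $a_i$ variables. We call a passport \emph{bounded} if the parts of $\mu^i$ are at most $a_i$. Every passport is bounded for a suitable choice of the $a_i$. After the restriction, $p_1^{(i)},\dots,p_{a_i}^{(i)}$ are free generators of the ring of symmetric functions, and $[p_\mu]$ refers to the monomials in these generators.

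\subsection{Multiplicities of roots}

We identify a type $\gamma$ of rank $d$ with a vector in the root lattice of the star-shaped diagram. Its coefficient is $d$ at the central vertex, and $d-\gamma_{i,1}-\dots-\gamma_{i,n}$ at the $n$th vertex of the $i$th leg. Its norm is
\begin{equation}\label{eq:norm}
(\gamma,\gamma)=\sum_{i,n}\gamma_{i,n}^2-(k-2)d^2=\sum_{i,n}\Big(\gamma_{i,n}-\frac d{a_i}\Big)^2+\chi d^2,
\end{equation}
where $\chi=2-\sum_i(1-1/a_i)$ is the Euler characteristic of the orbifold $\PP^1_{a_1,\dots,a_k}$.

\begin{definition} The multiplicities $m_r(\gamma;\alpha)$ are given by
\begin{equation}
\frac{\alpha\hbar^2\,A_\gamma(\ee^{\alpha\hbar},\ee^{-\hbar})}{(\ee^{\alpha\hbar}-1)(1-\ee^{-\hbar})}=\sum_{r\geq0}m_r(\gamma;\alpha)(-\hbar)^r .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:real}
If $\gamma$ is not a root, then $A_\gamma=0$. If $\gamma$ is a real root, then $A_\gamma=1$, and in particular $m_0=1$ and $m_1=(\alpha-1)/2$.
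\end{proposition}

\begin{proof}
We use Crawley-Boevey's theorem~\cite{CB}. Over an algebraically closed field, an indecomposable parabolic bundle of type $\gamma$ and any given degree exists if and only if $\gamma$ is a root, and it is unique if the root is real. Together with Proposition~\ref{prop:mellit}, this gives the first statement.

Let $\gamma$ be real. The unique indecomposable bundle of a given degree has a connected automorphism group, so by Lang's theorem it has exactly one form over $\F_q$. It is non-positive when the degree is sufficiently negative, because twisting by $\cO(-1)$ lowers the degree by $d$. Thus each coefficient of $A_\gamma/(1-t)$ as a series in $t$ is a polynomial in $q$ with values in $\{0,1\}$ at infinitely many $q$, and $A_\gamma(q,1)=1$. So $A_\gamma$ does not depend on $q$. By symmetry it does not depend on $t$ either.
\end{proof}

\subsection{The general formula}

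We define
\begin{equation}
G_r:=\sum_\gamma m_r(\gamma;\alpha)\Li_{3-r}(x^\gamma),
\end{equation}
where the sum is over the types that are roots.

\begin{theorem}\label{thm:roots}
Let $\mu$ be a bounded passport with $\eps\geq0$. Then $[p_\mu]G_r=0$ for $r<\eps$, and $h_\mu(\alpha)=z_\mu[p_\mu]G_\eps$.
\end{theorem}

\begin{proof}
By~\eqref{eq:Log}, the restriction of $\log\Omega$ is
\begin{equation}
\sum_\gamma\sum_{j\geq1}\frac{A_\gamma(q^j,t^j)}{j\,(q^j-1)(1-t^j)}\,x^{j\gamma}.
\end{equation}
For $q=\ee^{\alpha\hbar}$ and $t=\ee^{-\hbar}$, its product with $\alpha\hbar^2$ is $\sum_r(-\hbar)^rG_r$.

On the other hand, $\log\Omega=\sum_\nu c_\nu p_\nu/z_\nu$, summed over all passports. For $n>a_i$ the restriction turns $p_n^{(i)}$ into a combination of products of at least two generators. So the coefficient of $p_\mu$ in the restriction is $c_\mu/z_\mu$ plus a rational linear combination of the $c_\nu$, where $\nu$ has degree $d$ and $\ell(\nu)<\ell(\mu)$. These passports have $\eps(\nu)>\eps$. Equation~\eqref{eq:limit} now gives
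\begin{equation}
\sum_r(-\hbar)^r[p_\mu]G_r=\frac{h_\mu(\alpha)}{z_\mu}(-\hbar)^\eps+O(\hbar^{\eps+1}),
\end{equation}
which is the claim.
\end{proof}

\subsection{Spherical and Euclidean orbifolds}

Let $\chi\geq0$, so that the diagram is of finite or affine type. A bounded passport has $\eps\leq2-\chi d$. Hence $\eps\leq1$, except for the \emph{regular} passports in the case $\chi=0$. These have all parts of $\mu^i$ equal to $a_i$, and $\eps=2$.

For these diagrams the real roots are the vectors of norm $2$, and the imaginary roots are the non-zero vectors of norm $0$~\cite[Proposition 5.10]{Kac}. We define
\begin{equation}
F_s:=\sum_{(\gamma,\gamma)=2}\Li_s(x^\gamma),
\end{equation}
where the sum is over types. If $\chi>0$, we put $F_s^\circ=F_s$. If $\chi=0$, we expand $F_s$ in the elementary symmetric functions $e_n^{(i)}$, and obtain $F_s^\circ$ by deleting the monomials in $e^{(1)}_{a_1},\dots,e^{(k)}_{a_k}$ alone.

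\begin{theorem}\label{thm:closed}
Let $\chi\geq0$ and let $\mu$ be bounded. Then
\begin{equation}
h_\mu^{S^2}=z_\mu[p_\mu]F_3^\circ\ \ \text{if }\eps=0,\qquad
h_\mu^{\RP}=\frac{z_\mu}2[p_\mu]F_2^\circ\ \ \text{if }\eps=1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\alpha=2$. By Proposition~\ref{prop:real}, the real roots contribute $F_3$ to $G_0$ and $F_2/2$ to $G_1$. For $\chi>0$ there are no other roots.

Let $\chi=0$. By~\eqref{eq:norm}, an imaginary root has $\gamma_{i,n}=d/a_i$, so it contributes only monomials in the $e^{(i)}_{a_i}$. The total part of $G_r$ that consists of such monomials is found by setting $e_n^{(i)}=0$ for $n<a_i$. This is the same as setting $p_n^{(i)}=0$ for $n<a_i$, which leaves only the regular passports. They have $\eps=2$, so for $r=0,1$ this part vanishes by Theorem~\ref{thm:roots}.

In both cases $G_0=F_3^\circ$ and $G_1=F_2^\circ/2$. It remains to apply Theorem~\ref{thm:roots} and Proposition~\ref{prop:GJ}.
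\end{proof}

For $\chi=0$ the types of norm $2$ fall into finitely many arithmetic progressions, whose common difference is the minimal imaginary root $\delta$. So Theorem~\ref{thm:closed} expresses as explicit divisor sums the weighted numbers of all non-negatively curved tilings of $S^2$ and $\RP$ by triangles, squares or hexagons, with prescribed cone angles and area.

\section{Fullerenes}\label{sec:fullerenes}

In this section we carry out the computation for $(a_1,a_2,a_3)=(2,3,6)$, that is, for the affine diagram $E_8$.

A fullerene with $v$ vertices and $n$ pentagons has $6v$ flags. Its barycentric subdivision is a gluing as in~\eqref{eq:hS}, with $d=3v$ and
\begin{equation}
\mu=\big((2^{d/2}),\ (3^{d/3}),\ (6^{(d-5n)/6},5^n)\big),\qquad \eps=2-\frac n6 .
\end{equation}
So $n=12$ on the sphere and $n=6$ on the projective plane. By~\eqref{eq:hS}, the sum of $1/|\Aut|$ over the fullerenes on $S$ is $h^S_\mu/(2|\Aut\mu|)$. Here $\Aut$ is the full automorphism group of the map, with reflections allowed.

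We set $p_2^{(1)}=2$, $p_3^{(2)}=3$, $p_5^{(3)}=5u$, $p_6^{(3)}=6$, and all other generators equal to zero. Then $z_\mu[p_\mu]/|\Aut\mu|$ becomes the coefficient of $u^n$ in the part of degree $d$. The three alphabets become the square roots of unity, the cube roots of unity, and the roots of $x^6-ux-1$. In particular
\begin{equation}\label{eq:top}
e_2^{(1)}=-1,\qquad e_3^{(2)}=1,\qquad e_6^{(3)}=-1,\qquad x^\delta=1 .
\end{equation}
These do not depend on $u$, so we may use $F_s$ in place of $F_s^\circ$.

\begin{theorem}
For every even $v\geq2$, the weighted numbers of fullerenes with $v$ vertices on the sphere and on the projective plane are given by~\eqref{eq:fullerenes}.
\end{theorem}

\begin{proof}
We list the types of norm $2$ and rank $m$, up to adding multiples of $\delta=(33,222,111111)$ and permuting the entries in each group. For $m\equiv1,\dots,5\pmod 6$ the minimum of~\eqref{eq:norm} is $2$, and it is attained exactly at
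\begin{gather*}
(10,100,100000),\quad(11,110,110000),\quad(21,111,111000),\\
(22,211,111100),\quad(32,221,111110),
\end{gather*}
respectively. For $m\equiv0$ the solutions are obtained from a multiple of $\delta$ by moving one unit within one group.

Let $E_r(j)$ be the $r$th elementary symmetric function of the $j$th powers of the third alphabet. We sum $x^{j\gamma}$ over the types of rank $m$, using~\eqref{eq:top}. For $m\equiv1,\dots,5$ we get
\begin{equation}
6E_1(j),\quad 3(-1)^jE_2(j),\quad 2E_3(j),\quad 3E_4(j),\quad 6E_5(j),
\end{equation}
provided that $j$ is divisible by $6,3,2,3,6$ respectively, and zero otherwise. For $m\equiv0$ we get $\pi_j\pi_{-j}$ plus a term independent of $u$. We have $E_{6-r}(j)=(-1)^jE_r(-j)$, so by Newton's identities these are the entries of Table~\ref{tab:fullerenes}. The statement now follows from Theorem~\ref{thm:closed}.
\end{proof}

The formulas are easy to evaluate. We have $\pi_0=6$, $\pi_1=\dots=\pi_4=0$, $\pi_5=5u$ and $\pi_{j+6}=u\pi_{j+1}+\pi_j$. For $n\geq1$ this gives
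\begin{equation}
[u^n]\pi_j=\frac jn\binom{(j+n)/6-1}{n-1}
\end{equation}
if $6$ divides $j+n$, and zero otherwise.

On the sphere with $v=20$, the non-zero coefficients $[u^{12}]X_m(60/m)$ are $30,30,20,15,6,5$, for $m=1,\dots,6$. The result is $1/120$, the weight of the dodecahedron. For $v=22$ the non-zero coefficients are $396,99,44,-11$, for $m=1,2,3,6$, and
\begin{equation}
396+2^3\cdot99+3^3\cdot44-6^3\cdot11=0 .
\end{equation}
This is the classical fact that there is no fullerene with $22$ vertices.

On the projective plane the values for $v=10,12,16$ are $1/60$, $0$ and $1/6$. If $v=2(6y-1)$ and $6y-1$ is prime, the eight terms of the sum add up to
\begin{equation}
\frac{41y^4-114y^3+121y^2-64y+20}{240}.
\end{equation}

\begin{thebibliography}{DFRR}

\bibitem[BNR]{BNR} A.~Beauville, M.~S.~Narasimhan, S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

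\bibitem[BD]{BD} H.~Ben Dali, \emph{Generating series of non-oriented constellations and marginal sums in the Matching-Jack conjecture}, Algebr. Comb. 5 (2022).

\bibitem[BDD]{BDD} H.~Ben Dali, M.~D'Adderio, \emph{Macdonald characters from a new formula for Macdonald polynomials}, preprint (2024).

\bibitem[BG]{BG} J.~Bryan, A.~Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory 2 (2008).

\bibitem[BDKS]{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, \emph{Topological recursion for Kadomtsev--Petviashvili tau functions of hypergeometric type}, J. Lond. Math. Soc. 109 (2024), e12946.

\bibitem[CD]{CD} G.~Chapuy, M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Kac's theorem for weighted projective lines}, J. Eur. Math. Soc. 12 (2010).

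\bibitem[DFRR]{DFRR} M.~Deza, P.~W.~Fowler, A.~Rassat, K.~M.~Rogers, \emph{Fullerenes as tilings of surfaces}, J. Chem. Inf. Comput. Sci. 40 (2000).

\bibitem[DKPS]{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, \emph{Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[EGS]{EGS} P.~Engel, J.~Goedgebeur, P.~Smillie, \emph{Exact enumeration of fullerenes}, Duke Math. J. 174 (2025).

\bibitem[ES]{ES} P.~Engel, P.~Smillie, \emph{The number of convex tilings of the sphere by triangles, squares, or hexagons}, Geom. Topol. 22 (2018).

\bibitem[GJ1]{GJ1} I.~P.~Goulden, D.~M.~Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[GJ2]{GJ2} I.~P.~Goulden, D.~M.~Jackson, \emph{Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials}, Canad. J. Math. 48 (1996).

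\bibitem[Gre]{Gre} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem[HLV]{HLV} T.~Hausel, E.~Letellier, F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011).

\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Kaz]{Kaz} D.~Kazhdan, \emph{Proof of Springer's hypothesis}, Israel J. Math. 28 (1977).

\bibitem[Laf]{Laf} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[Let1]{Let1} E.~Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem[Let2]{Let2} E.~Letellier, \emph{Higgs bundles and indecomposable parabolic bundles over the projective line}, preprint (2016).

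\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mel1]{Mel1} A.~Mellit, \emph{Integrality of Hausel--Letellier--Villegas kernels}, Duke Math. J. 167 (2018).

\bibitem[Mel2]{Mel2} A.~Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. 192 (2020).

\bibitem[Moz]{Moz} S.~Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, arXiv:2612.06115.

\bibitem[MSS]{MSS} M.~Mulase, S.~Shadrin, L.~Spitz, \emph{The spectral curve and the Schr\"odinger equation of double Hurwitz numbers and higher spin structures}, Commun. Number Theory Phys. 7 (2013).

\bibitem[Spr]{Spr} T.~A.~Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. 36 (1976).

\bibitem[Thu]{Thu} W.~P.~Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).

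\bibitem[Yu]{Yu} H.~Yu, \emph{$\ell$-adic local systems and Higgs bundles: the generic case}, arXiv:2304.06637.

\end{thebibliography}

\end{document}
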